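\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Mod}{Mod}
\let\mod\relax
\DeclareMathOperator{\mod}{mod}

\newcommand{\D}{{\operatorname{D}}}
\newcommand{\id}{{\operatorname{id}}}
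\newcommand{\op}{{\mathrm{op}}}
\newcommand{\fg}{{\mathrm{fg}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\bN}{{\mathbb{N}}}
\newcommand{\bX}{{\mathbb{X}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\mfm}{{\mathfrak{m}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\define}[1]{{\textbf{#1}}}

\numberwithin{equation}{section}

\title[Is finite global dimension necessary?]{Comparing unbounded
  derived categories of small and big modules: Is finite global
  dimension necessary?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Positselski and Schn\"urer asked for which rings and schemes the
  natural functor identifies the unbounded derived category of finitely
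  generated modules, or of coherent sheaves, with the category of all
  complexes having such cohomology. We show that a noetherian scheme has
  this property if and only if it is regular of finite Krull dimension.
  A left noetherian ring which is finite over a commutative noetherian
  ring, left artinian, finitely generated over a field, or of
  cardinality less than $2^{\aleph_0}$ has the property if and only if
  its left global dimension is finite. For general noetherian rings this
  is false: we construct a counterexample of cardinality $2^{\aleph_0}$.
  For all left coherent rings we characterize full faithfulness in terms
  of Yoneda products. For a self-injective artin algebra, the functor is
  faithful if and only if the algebra has finite representation type.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Given a left noetherian ring $R$, write $\Mod(R)$ for the category of
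left $R$-modules and $\mod(R)$ for the subcategory of finitely generated
ones. This article is about the natural functor
\begin{equation*}
  F \colon \D(\mod(R)) \ra \D_{\mod(R)}(\Mod(R))
\end{equation*}
between unbounded derived categories, whose target consists of the
complexes with finitely generated cohomology, and about its analogue
\begin{equation*}
  F \colon \D(\coh(\bX)) \ra \D_{\coh}(\Qcoh(\bX))
\end{equation*}
for a noetherian scheme $\bX$.

Positselski and Schn\"urer proved that $F$ is an equivalence if $R$ has
finite left global dimension, or if $\bX$ is regular of finite Krull
dimension \cite[Corollaries~4.5 and~5.12]{PS}. For quasi-Frobenius rings
of infinite global dimension they showed that $F$ is neither full nor
essentially surjective up to direct summands \cite[Theorem~3.1]{PS}.
They asked for a characterization of the rings and schemes for which $F$
is an equivalence, and whether $F$ is faithful in the quasi-Frobenius
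case. The only further negative result known to us is a recent example
of Zhu \cite{Zhu}: for a polynomial ring over Nagata's regular domain of
infinite dimension, already the bounded below version of $F$ is neither
full nor essentially surjective. All this suggests that finite global
dimension is necessary. We prove two negative results which confirm this
expectation, and a positive result which refutes it in general.

The first negative result concerns a left noetherian ring $R$ of infinite
left global dimension. We show that $F$ is neither full nor essentially
surjective up to direct summands if $R$ is a finite algebra over a
commutative noetherian ring, if $R$ is left artinian, if $R$ has
cardinality $<2^{\aleph_0}$, or if $R$ is an algebra of dimension
$<2^{\aleph_0}$ over some field (Theorem~\ref{t:rings}). This covers all
commutative noetherian rings, all quasi-Frobenius rings, and all finitely
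generated left noetherian algebras over fields.

The second negative result settles the question for schemes. For an
arbitrary noetherian scheme $\bX$, the functor $F$ is an equivalence if
and only if $\bX$ is regular of finite Krull dimension. In all other
cases it is neither full nor essentially surjective up to direct summands
(Theorem~\ref{t:schemes}).

The positive result is that there is a left and right noetherian ring of
\emph{infinite} global dimension for which $F$ is an equivalence
(Theorem~\ref{t:example}). It is an $\mathbb{F}_2$-algebra of cardinality
$2^{\aleph_0}$, so both cardinal bounds above are optimal.

For rings, these results rest on a general criterion
(Theorem~\ref{t:criterion}). Over any left coherent ring, $F$ is fully
faithful if and only if countable families of Ext classes satisfy a
factorization condition and an interpolation condition. Moreover, $F$ is
an equivalence as soon as it is essentially surjective up to direct
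summands. One point remains open: we do not know whether full
faithfulness implies essential surjectivity for every left coherent, or
even left noetherian, ring.

The question of faithfulness is treated in the appendix. For a
self-injective artin algebra, $F$ is faithful if and only if the algebra
has finite representation type (Theorem~\ref{t:faithful}). Thus $F$ is
faithful for $\mathbb{C}[\varepsilon]/(\varepsilon^2)$, the case singled
out in \cite[Section~3]{PS}, and for $\bZ/4\bZ$. It is not faithful for
$\mathbb{C}[x,y]/(x^2,y^2)$.\bigskip

Here is an outline of the arguments. As in the proof of
\cite[Theorem~3.1]{PS}, we test $F$ on complexes whose cohomology in
degree $n$ is linked to the cohomology in degree about $-n$, for all $n$.
If such a complex has finitely generated terms, then all the linking Ext
classes factor through a single finitely generated module. The negative
results follow by estimating the growth of Ext groups or by counting
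modules. On the other hand, the conditions of the criterion hold if the
stable category of maximal Cohen--Macaulay modules has countable
coproducts. We obtain a noetherian ring with this unusual property from
the fact, proved using Cohn's free skew fields, that every
$\mathbb{F}_2$-algebra is the cohomology of a square-zero derivation on a
noncommutative principal ideal domain (Proposition~\ref{p:pid}).

\section{Notation and Preliminaries}
\label{sec:preliminaries}

Modules are left modules unless we say otherwise. The pair $(\cU,\cA)$
stands either for $(\mod(R),\Mod(R))$, where $R$ is a left coherent ring
and $\mod(R)$ consists of the finitely presented modules, or for
$(\coh(\bX),\Qcoh(\bX))$, where $\bX$ is a noetherian scheme. In both
cases $F \colon \D(\cU) \ra \D_\cU(\cA)$ is the natural functor. We call
$F$ \define{dense} if each object of $\D_\cU(\cA)$ is a direct summand of
an object in the essential image. Intelligent truncations are denoted by
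$\tau$, stupid truncations by $\sigma$, and the shift by $\Sigma$. For
$U \in \mod(R)$, we write $\Omega^m U$ for the $m$-th syzygy in a
resolution by finitely generated projective modules.

The functor $F$ reflects isomorphisms and restricts to an equivalence
$\D^-(\cU) \ra \D^-_\cU(\cA)$, see \cite[Proposition~2.1]{PS}. By
truncating $Y$ one sees that
\begin{equation*}
  F_{X,Y} \colon \Hom_{\D(\cU)}(X,Y) \ra \Hom_{\D(\cA)}(X,Y)
\end{equation*}
is bijective whenever $X$ is bounded above. In particular, Ext groups in
$\cU$ and in $\cA$ agree. Yoneda products are written like compositions.
Coproducts in $\D(\cA)$, and products in $\D(\Mod(R))$, are computed
termwise. If $R$ is left noetherian, its left global dimension is the
global dimension of $\mod(R)$ by \cite{Aus55}.

\begin{lemma}
  \label{l:factor-small}
  Let $X \in \D^{\geq 0}(\cU)$ and $Y \in \D^{\leq 0}(\cU)$. Then every
  morphism $X \ra Y$ in $\D(\cU)$ factors through an object of $\cU$,
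  placed in degree zero.
\end{lemma}

\begin{proof}
  We may assume that $X^i=0$ for $i<0$ and, after replacing $Y$ by a
  quasi-isomorphic complex in $\cU$, that the morphism is a chain map. It
  then lands in the subcomplex $\sigma_{\geq 0}Y$, whose only cohomology
  is $\Z^0(Y)$ in degree zero.
\end{proof}

\begin{lemma}
  \label{l:factor-big}
  Assume that $F$ is full or dense. Let $X \in \D^{\geq 2}(\cU)$ and
  $Y \in \D^{\leq 0}(\cU)$. Then every morphism $f \colon X \ra Y$ in
  $\D(\cA)$ factors through an object of $\cU$.
\end{lemma}

\begin{proof}
  If $F$ is full, use Lemma~\ref{l:factor-small}. Assume that $F$ is
  dense, and choose a triangle $\Sigma^{-1}Y \ra M \ra X \xra{f} Y$ in
  $\D_\cU(\cA)$. For degree reasons it is a truncation triangle of $M$.
  So $f$ is isomorphic to the connecting morphism
  $\delta_M \colon \tau_{\geq 2}M \ra \Sigma\tau_{\leq 1}M$, which is
  natural in $M$. Since $M$ is a direct summand of a complex $N$ with
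  terms in $\cU$, the morphism $\delta_M$ factors through $\delta_N$. The
  latter comes from $\D(\cU)$, and Lemma~\ref{l:factor-small} applies to
  it.
\end{proof}

\begin{lemma}
  \label{l:diagonal}
  Assume that $F$ is full or dense. For $n \geq 2$ let $U_n,V_n \in \cU$
  and $\xi_n \in \Ext^{2n}(U_n,V_n)$. Then there are an object
  $C \in \cU$ and classes $\alpha_n \in \Ext^n(U_n,C)$ and
  $\beta_n \in \Ext^n(C,V_n)$ such that $\beta_n\alpha_n=\xi_n$ for all
  $n$ and $\beta_n\alpha_m=0$ for $m \neq n$.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{l:factor-big} to the coproduct
  $\bigoplus \Sigma^{-n}U_n \ra \bigoplus \Sigma^n V_n$ of the morphisms
  $\Sigma^{-n}\xi_n$, and compose with the inclusions and projections.
\end{proof}

\section{A criterion}
\label{sec:criterion}

In this section $R$ is left coherent and $(\cU,\cA)=(\mod(R),\Mod(R))$.
In the following two conditions, $(U_m)_{m \geq 2}$ and
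$(V_n)_{n \geq 1}$ range over all sequences in $\mod(R)$.
\begin{enumerate}[label=(Y\arabic*)]
\item
  \label{Y1}
  \define{Factorization.} For every family of classes
  $\xi_{nm} \in \Ext^{m+n}(U_m,V_n)$ there are $C \in \mod(R)$,
  $\alpha_m \in \Ext^m(U_m,C)$ and $\beta_n \in \Ext^n(C,V_n)$ with
  $\xi_{nm}=\beta_n\alpha_m$ for all $m$ and $n$.
\item
  \label{Y2}
  \define{Interpolation.} Let $C \in \mod(R)$,
  $\alpha_m \in \Ext^m(U_m,C)$ and $\beta_n \in \Ext^n(C,V_n)$ satisfy
  $\beta_n\alpha_m=0$ for all $m$ and $n$. Then there is a homomorphism
  $h \colon W \ra C$ in $\mod(R)$ such that every $\alpha_m$ lifts along
  $h$ to $\Ext^m(U_m,W)$ and every $\beta_n h$ is zero.
\end{enumerate}

\begin{theorem}
  \label{t:criterion}
  For a left coherent ring $R$, the following are equivalent:
  \begin{enumerate}
  \item $F$ is fully faithful;
  \item $F$ is full;
  \item conditions \ref{Y1} and \ref{Y2} hold.
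  \end{enumerate}
  Moreover, $F$ is an equivalence if and only if it is dense.
\end{theorem}

\begin{proof}
  We use the complexes with zero differential
  \begin{equation*}
    U=\bigoplus_{m \geq 2}\Sigma^{-m}U_m
    \qquad\text{and}\qquad
    V=\bigoplus_{n \geq 1}\Sigma^n V_n=\prod_{n \geq 1}\Sigma^n V_n.
  \end{equation*}
  Families $(\xi_{nm})$, $(\alpha_m)$, $(\beta_n)$ as above are the same
  as morphisms $\xi \colon U \ra V$, $\alpha \colon U \ra C$,
  $\beta \colon C \ra V$ in $\D(\cA)$.

  Assume that $F$ is full or dense. Then \ref{Y1} is a special case of
  Lemma~\ref{l:factor-big}. In the situation of \ref{Y2}, the morphism
  $\beta$ comes from $\D(\cU)$ and fits into a triangle
  $Y \ra C \xra{\beta} V \ra \Sigma Y$ with $Y \in \D^{\leq 0}(\cU)$.
  Since $\beta\alpha=0$, the morphism $\alpha$ lifts to $Y$. By
  Lemma~\ref{l:factor-big} the lift factors through some $W \in \cU$, and
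  the composition $h \colon W \ra Y \ra C$ is as required.

  Now assume \ref{Y1} and \ref{Y2}. We prove in four steps that $F$ is
  fully faithful.

  \emph{Step 1. Given $E, W_i \in \cU$ and $\eta_i \in \Ext^i(W_i,E)$ for
    $i \geq 1$, there is a monomorphism $E \ra E'$ in $\cU$ which kills
    all $\eta_i$.}
  A single class is killed by the first map of an exact sequence
  representing it. Taking pushouts, we can kill finitely many classes. By
  \ref{Y1}, applied with $U_m=W_{m+1}$, $V_1=E$ and $V_n=0$ for $n>1$,
  all $\eta_i$ with $i \geq 3$ factor through one class
  $\beta_1 \in \Ext^1(C,E)$. So it suffices to kill $\eta_1$, $\eta_2$
  and $\beta_1$.

  \emph{Step 2. The map $F_{U,Y}$ is bijective if $Y$ is bounded below.}
  Choose $j_0 \leq 2$ with $Y^i=0$ for $i<j_0$, and put $U_m=0$ for
  $m<2$. Let $\alpha \colon U \ra Y$ be a morphism in $\D(\cA)$, with
  components $\alpha_m \colon \Sigma^{-m}U_m \ra Y$. We construct
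  quasi-isomorphisms $Y=Y_{j_0} \ra Y_{j_0+1} \ra \cdots$ of complexes in
  $\cU$ such that, for all $m \geq j$, the morphism
  $\Sigma^{-m}U_m \ra Y_j$ induced by $\alpha_m$ lifts to
  $\sigma_{\geq j}Y_j$.

  Suppose that $Y_j$ and the lifts are given, and let $E$ be the degree
  $j$ term of $Y_j$. For $m>j$, composing the lift with
  $\sigma_{\geq j}Y_j \ra \Sigma^{-j}E$ gives a class in
  $\Ext^{m-j}(U_m,E)$. Choose a monomorphism $E \ra E'$ killing these
  classes. Define $Y_{j+1}$ by replacing $E$ with $E'$ and the degree
  $j+1$ term with its pushout along $E \ra E'$. Then $Y_j \ra Y_{j+1}$ is
  injective with contractible cokernel, and the morphisms with $m>j$ lift
  to $\sigma_{\geq j+1}Y_{j+1}$.

  Each term is changed at most twice. Hence the colimit $Y_\infty$ is a
  complex in $\cU$, and $Y \ra Y_\infty$ is a quasi-isomorphism. The lift
  $\Sigma^{-m}U_m \ra \sigma_{\geq m}Y_m$ amounts to a homomorphism
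  $U_m \ra \Z^m(Y_m)$, that is, to a chain map. Together these chain maps
  give a roof $U \ra Y_\infty \leftarrow Y$ of complexes in $\cU$ which
  represents $\alpha$. So $F_{U,Y}$ is surjective.

  Injectivity follows by a standard argument (cf.\
  \cite[p.~446]{Rickard}). Let $f \colon U \ra Y$ satisfy $F(f)=0$, and
  choose a triangle $Y' \xra{p} U \xra{f} Y \ra \Sigma Y'$. Then $F(p)$
  has a section. As $Y'$ is bounded below, the section has the form
  $F(s)$. Hence $ps$ is invertible, and $fps=0$ gives $f=0$.

  \emph{Step 3. The map $F_{U,V}$ is bijective.}
  We know that $F_{U,C}$ and $F_{C,V}$ are bijective for all $C \in \cU$.
  So \ref{Y1} gives surjectivity. Let $f \colon U \ra V$ satisfy
  $F(f)=0$. By Lemma~\ref{l:factor-small} it factors as
  $U \xra{\alpha} C \xra{\beta} V$ with $C \in \cU$. All products
  $\beta_n\alpha_m$ vanish. Condition \ref{Y2} gives $h \colon W \ra C$
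  such that $\alpha$ factors through $h$ and $\beta h=0$, first in
  $\D(\cA)$ and therefore in $\D(\cU)$. Thus $f=0$.

  \emph{Step 4.} A complex with zero differential is the direct sum of a
  bounded above complex and a complex of the form $U$. It is also the
  direct sum of a bounded below complex and a complex of the form $V$.
  Hence $F_{X,Y}$ is bijective whenever $X$ and $Y$ have zero
  differentials. Any complex $X$ is an extension of $X/\Z(X)$ by its
  subcomplex of cocycles $\Z(X)$, and both have zero differential. Two
  applications of the five lemma show that $F$ is fully faithful.

  Finally, let $F$ be dense. We have just seen that it is fully faithful.
  So its essential image is a triangulated subcategory containing
  $\D^-_\cU(\cA)$, and it remains to show that it contains every
  $M \in \D^{\geq 0}_\cU(\cA)$. We use an Eilenberg swindle. By density
  and truncation, some $M \oplus M'$ is isomorphic to a bounded below
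  complex in $\cU$. The cone $M \oplus \Sigma M$ of the endomorphism
  $0 \oplus \id$ is then also isomorphic to a bounded below complex $K$
  in $\cU$. The complex $K'=\bigoplus_{i \geq 0}\Sigma^{-2i}K$ has terms
  in $\cU$, and
  $K' \cong \bigoplus_{j \leq 1}\Sigma^jM \cong \Sigma M \oplus
  \Sigma^{-1}K'$ in $\D(\cA)$. So $\Sigma M$ is the cone of a morphism
  $\Sigma^{-1}K' \ra K'$ and lies in the essential image.
\end{proof}

\section{First negative result}
\label{sec:rings}

\begin{theorem}
  \label{t:rings}
  Let $R$ be a left noetherian ring with one of the following properties:
  \begin{enumerate}
  \item \label{i:card} $R$ has cardinality $<2^{\aleph_0}$;
  \item \label{i:dim} $R$ is an algebra of dimension $<2^{\aleph_0}$ over
    a field $k$;
  \item \label{i:artin} $R$ is left artinian;
  \item \label{i:finite} $R$ is an algebra over a commutative noetherian
    ring $\Lambda$ and is finitely generated as a $\Lambda$-module.
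  \end{enumerate}
  If $R$ has infinite left global dimension, then $F$ is neither full nor
  dense. Consequently, $F$ is an equivalence if and only if $R$ has finite
  left global dimension.
\end{theorem}

The first two cases follow by counting, and here coherence is enough.

\begin{proposition}
  \label{p:small}
  Let $R$ be a left coherent ring with property \ref{i:card} or
  \ref{i:dim}. If $F$ is full or dense, then $\mod(R)$ has finite global
  dimension.
\end{proposition}

\begin{proof}
  Otherwise there are non-zero classes $\xi_n \in \Ext^{2n}(U_n,V_n)$ for
  all $n \geq 2$. Take $C$, $\alpha_n$, $\beta_n$ from
  Lemma~\ref{l:diagonal}, and represent $\alpha_m$ by a homomorphism
  $a_m \colon \Omega^mU_m \ra C$. For a homomorphism $h \colon W \ra C$
  in $\mod(R)$ put
  \begin{equation*}
    I(h)=\{m \geq 2 \mid a_m \text{ factors through } h\}.
  \end{equation*}
  We claim that every subset $I \subset \{2,3,\dots\}$ has this form.

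  By Theorem~\ref{t:criterion} we may apply \ref{Y2} to the $\alpha_m$
  with $m \in I$ and the $\beta_n$ with $n \notin I$, all other classes
  being replaced by zero. Let $h$ be the resulting homomorphism. Adding a
  free summand to $W$, we may assume that $h$ is surjective. For
  $m \in I$ the class $\alpha_m$ lifts along $h$. So $a_m$ factors
  through $h$ up to a map factoring through a projective module, and such
  a map factors through $h$ as well. For $m \notin I$, a factorization of
  $a_m$ through $h$ would give $\xi_m=\beta_m\alpha_m=0$. Thus $I(h)=I$.

  So $I(h)$ takes $2^{\aleph_0}$ values. In case \ref{i:card} this is
  impossible, since up to isomorphism there are at most $|R|+\aleph_0$
  homomorphisms $h$.

  In case \ref{i:dim} put $\kappa=\dim_kR+\aleph_0$. Choose a subfield
  $k_0 \subset k$ of cardinality $\leq \kappa$ such that
  $R=k \otimes_{k_0}R_0$ for a $k_0$-algebra $R_0$, and such that all
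  $a_m$ are obtained by extension of scalars from homomorphisms $a_{m,0}$
  of finitely presented $R_0$-modules with a common target $C_0$. Every
  $h$ is obtained from a homomorphism
  $h_1 \colon W_1 \ra k_1 \otimes_{k_0}C_0$ of finitely presented
  $k_1 \otimes_{k_0}R_0$-modules, where $k_1 \subset k$ is a finitely
  generated field extension of $k_0$. Now $\Hom$ out of a finitely
  presented module commutes with extension of the base field. Hence
  $m \in I(h)$ if and only if $k_1 \otimes a_{m,0}$ factors through
  $h_1$. So $I(h)$ depends only on the isomorphism class of the pair
  $(k_1,h_1)$ over $k_0$, and not on the embedding of $k_1$ in $k$. There
  are at most $\kappa$ such classes, again a contradiction.
\end{proof}

For the other two cases we compare growth rates. Let $(\cU,\cA)$ be as in
Section~\ref{sec:preliminaries}, and let $S \in \cU$ be simple. Write
$e_n(C)$ for the dimension of $\Ext^n(C,S)$ over the skew field
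$\End(S)$. We say that $S$ has \define{uniform growth} if there are
positive integers $b_n$ such that $\sup_n e_n(C)/b_n$ is finite for each
$C \in \cU$.

\begin{lemma}
  \label{l:growth}
  If $F$ is full or dense and $S$ has uniform growth, then $\Ext^n(-,S)$
  vanishes on $\cU$ for some $n$.
\end{lemma}

\begin{proof}
  Otherwise choose non-zero classes $\xi_n \in \Ext^{2n}(U_n,S)$. Apply
  Lemma~\ref{l:diagonal} to the direct sums of $nb_n$ copies of $\xi_n$.
  We get one object $C$ and, for every $n \geq 2$, classes
  $\alpha^j \in \Ext^n(U_n,C)$ and $\beta^i \in \Ext^n(C,S)$ with
  $\beta^i\alpha^j=\delta_{ij}\xi_n$ for $1 \leq i,j \leq nb_n$. These
  relations show that the $\beta^i$ are linearly independent over
  $\End(S)$. So $e_n(C) \geq nb_n$ for all $n \geq 2$, a contradiction.
\end{proof}

\begin{lemma}
  \label{l:uniform}
  If $R$ has property \ref{i:artin} or \ref{i:finite}, then every simple
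  $R$-module $S$ has uniform growth.
\end{lemma}

\begin{proof}
  In case \ref{i:artin} put $\overline{R}=R$. In case \ref{i:finite},
  Nakayama's lemma shows that $S$ is killed by a maximal ideal $\mfm$ of
  $\Lambda$, and we put $\overline{R}=R/\mfm R$. Since $\overline{R}$ is
  left artinian, $S$ is finite-dimensional over $\End(S)$. Hence all
  $e_n(C)$ are finite. Let $b_n=1+\sum e_n(S')$, where $S'$ runs through
  the finitely many simple $\overline{R}$-modules. In case \ref{i:artin},
  the quotient $e_n(C)/b_n$ is at most the length of $C$.

  In case \ref{i:finite}, noetherian induction allows us to assume that
  $C \neq 0$ and that the claim holds for all proper quotients of $C$. If
  $\mfm$ kills a non-zero element of $C$, then $C$ contains a simple
  $\overline{R}$-module $S'$, and $e_n(C) \leq b_n+e_n(C/S')$. Otherwise
  prime avoidance yields $z \in \mfm$ acting injectively on $C$. As $z$
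  kills $\Ext^n(C,S)$, the map $\Ext^n(C/zC,S) \ra \Ext^n(C,S)$ is
  surjective. Thus $e_n(C) \leq e_n(C/zC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rings}]
  The last assertion follows from the first and
  \cite[Corollary~4.5]{PS}. Assume that $F$ is full or dense. We have to
  show that $\mod(R)$ has finite global dimension, and by
  Proposition~\ref{p:small} only cases \ref{i:artin} and \ref{i:finite}
  remain. For each simple module $S$, the two lemmas show that
  $\Ext^n(-,S)$ vanishes on $\mod(R)$ for some $n$, and hence for all
  larger $n$. In case \ref{i:artin} we conclude by induction on the
  length, since there are only finitely many simple modules.

  In case \ref{i:finite}, let $\mfm \subset \Lambda$ be a maximal ideal.
  Choose $n \geq 1$ such that $\Ext^n(-,S)=0$ for all simple
  $R/\mfm R$-modules $S$. Then $\Ext^n(C,V)_\mfm=0$ for all
  $C,V \in \mod(R)$, by noetherian induction on $V$. Indeed, if $V$
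  contains such an $S$, then $\Ext^n(C,V)$ embeds in $\Ext^n(C,V/S)$.
  Otherwise some $z \in \mfm$ acts injectively on $V$. Then
  $\Ext^n(C,V)/z\Ext^n(C,V)$ embeds in $\Ext^n(C,V/zV)$, and Nakayama's
  lemma applies.

  Fix $C$. The primes of $\Lambda$ at which $\Omega^iC$ is not projective
  form the support of $\Ext^{i+1}(C,\Omega^{i+1}C)$. These closed sets
  decrease with $i$, and no maximal ideal lies in all of them. So one of
  them is empty, and $C$ has finite projective dimension.

  If the global dimension were infinite, we could apply
  Lemma~\ref{l:diagonal} to non-zero classes $\xi_n$. This would give a
  module $C$ with $\Ext^n(C,V_n) \neq 0$ for all $n \geq 2$, which we
  have just excluded.
\end{proof}

\section{Second negative result}
\label{sec:schemes}

\begin{theorem}
  \label{t:schemes}
  Let $\bX$ be a noetherian scheme, and consider the functor
  $F \colon \D(\coh(\bX)) \ra \D_{\coh}(\Qcoh(\bX))$. The following are
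  equivalent:
  \begin{enumerate}
  \item $F$ is an equivalence;
  \item $F$ is full;
  \item $F$ is dense;
  \item $\bX$ is regular of finite Krull dimension.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By \cite[Corollary~5.12]{PS}, (d) implies (a), and (a) implies (b) and
  (c). Assume that $F$ is full or dense.

  For a closed point $x$, let $S_x$ be the skyscraper sheaf with stalk
  the residue field $k(x)$. It is a simple object of $\coh(\bX)$ with
  endomorphism ring $k(x)$. The direct image functor of
  $\Spec \cO_x \ra \bX$ is right adjoint to the exact stalk functor on
  $\Qcoh(\bX)$, so it preserves injectives. The terms of a minimal
  injective resolution of $k(x)$ over $\cO_x$ are supported at the
  maximal ideal. Their direct images are therefore skyscraper sheaves and
  form an injective resolution of $S_x$. Hence
  \begin{equation}
    \label{eq:local-ext}
    \Ext^n(C,S_x) \cong \Ext^n_{\cO_x}(C_x,k(x))
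    \qquad\text{for all } C \in \coh(\bX).
  \end{equation}
  By \eqref{eq:local-ext} and Lemma~\ref{l:uniform} for the ring $\cO_x$,
  the object $S_x$ has uniform growth. Lemma~\ref{l:growth} now gives
  $\Ext^n_{\cO_x}(k(x),k(x))=0$ for some $n$. So $\cO_x$ is regular.
  Since every point specializes to a closed point, $\bX$ is regular.

  Suppose that $\bX$ has infinite Krull dimension. Choose closed points
  $x_n$ with $\dim \cO_{x_n} \geq 2n$. The Koszul resolution shows that
  $\Ext^{2n}(S_{x_n},S_{x_n}) \neq 0$. By Lemma~\ref{l:diagonal} and
  \eqref{eq:local-ext}, there is a coherent sheaf $C$ whose stalk at
  $x_n$ has projective dimension $\geq n$, for every $n \geq 2$. But the
  loci where the stalks of $C$ have projective dimension $<n$ are open
  and increase with $n$, and they cover $\bX$ by regularity. This
  contradicts the quasi-compactness of $\bX$.
\end{proof}

\section{A positive result}
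\label{sec:example}

\begin{theorem}
  \label{t:example}
  There is a left and right noetherian $\mathbb{F}_2$-algebra $R$ of
  cardinality $2^{\aleph_0}$ and of infinite global dimension such that
  $F \colon \D(\mod(R)) \ra \D_{\mod(R)}(\Mod(R))$ is an equivalence.
\end{theorem}

In this section, algebras and unadorned tensor products are over
$k=\mathbb{F}_2$, so no signs occur. A \define{differential algebra} is
an ungraded algebra $B$ with a derivation $d$ such that $d^2=0$. A
\define{differential module} is a $B$-module with an additive map
$\partial$ such that $\partial^2=0$ and
$\partial(bm)=b\,\partial m+(db)m$. In both cases $\HH$ denotes kernel
modulo image, and acyclic means that $\HH$ vanishes.

\begin{proposition}
  \label{p:pid}
  For every algebra $L$ there is a differential algebra $B$ of
  cardinality at most $|L|+\aleph_0$ with the following properties.
  \begin{enumerate}
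  \item \label{i:pid} $B$ is a principal left and right ideal domain.
  \item \label{i:homology} $\HH(B) \cong L$ as algebras.
  \item \label{i:semifree} The kernel $J$ of the multiplication
    $B \otimes B \ra B$ is the union of a chain
    $0=J_0 \subset J_1 \subset \cdots$ of differential subbimodules such
    that each $J_{i+1}/J_i$ is a direct sum of copies of the differential
    bimodule $B \otimes B$.
  \end{enumerate}
\end{proposition}

We prove the proposition first and then deduce the theorem.

\subsection*{Modules over a free algebra}

Let $N$ be the free algebra on a set of variables. A square matrix of
size $r$ over $N$ is \define{full} if it is not the product of an
$r \times (r-1)$ matrix and an $(r-1) \times r$ matrix. Let $Q$ be the
ring obtained from $N$ by universally inverting all full matrices. We use
the following results of Cohn \cite[Chapters~2 and~7]{Cohn}. Submodules
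of free left or right $N$-modules are free. The ring $Q$ is a skew field
containing $N$, and each element of $Q$ is an entry of the inverse of a
full matrix. As for every universal localization, we have
$Q \otimes_NQ=Q$ and $\Tor_1^N(Q,Q)=0$, see
\cite[Theorems~4.7 and~4.8]{Schofield}.

Call an $N$-module $V$ \define{negligible} if $Q \otimes_NV$ and
$\Tor^N_1(Q,V)$ vanish. Since $\Tor_2^N=0$, the image of a homomorphism
between negligible modules is negligible. It follows that the category
$\cN$ of negligible modules is closed under kernels, cokernels,
extensions and directed unions. A \define{torsion module} is a finitely
presented negligible module. Equivalently, it has the form
$N^{1 \times r}/N^{1 \times r}P$ for a square matrix $P$ over $N$ which
is invertible over $Q$. The next two lemmas belong to Cohn's theory (cf.\
\cite[Chapters~3 and~5]{Cohn}); we prove them in the form needed here.

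\begin{lemma}
  \label{l:torsion}
  The module $Q/N$ is negligible. Every non-zero negligible quotient of a
  direct sum of copies of $Q/N$ contains a torsion module which is a
  simple object of $\cN$.
\end{lemma}

\begin{proof}
  The first claim follows from $Q \otimes_NQ=Q$ and $\Tor_1^N(Q,Q)=0$.

  Let $K$ be a negligible submodule of a torsion module
  $T=N^{1 \times r}/N^{1 \times r}P$. Its preimage in $N^{1 \times r}$ is
  free, and $N^{1 \times r}P$ lies in the span of finitely many basis
  elements. So $K$ is the direct sum of a finitely presented module and a
  free module. The latter vanishes because $Q \otimes_NK=0$. Thus $K$ and
  $T/K$ are torsion modules. In particular, the negligible submodules of
  $T$ satisfy the ascending chain condition. The same holds for right
  modules. The functor
  $T \mapsto \Ext^1_N(T,N)=N^{r \times 1}/PN^{r \times 1}$ from left to
  right torsion modules is exact, and it kills only the zero module.
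  Hence the descending chain condition holds as well. So every non-zero
  torsion module contains a torsion module which is simple in $\cN$.

  If $P$ is full, then $u \mapsto (uP^{-1})_j$ induces a homomorphism
  $N^{1 \times r}/N^{1 \times r}P \ra Q/N$ whose image contains the
  entries of the $j$-th column of $P^{-1}$. So the quotient in the
  statement receives a non-zero homomorphism from a torsion module. Its
  kernel is negligible, and hence its image is a non-zero torsion module.
\end{proof}

\begin{lemma}
  \label{l:pencil}
  Every non-zero torsion module $T$ is isomorphic to
  $N^{1 \times r}/N^{1 \times r}P$ for a square matrix
  $P=P_0+\sum_yP_y\,y$, where $y$ runs through finitely many variables,
  $P_0$ and the $P_y$ are matrices over $k$, some $P_y$ is non-zero, and
  \begin{equation}
    \label{eq:monic}
    k^{1 \times r} \cap N^{1 \times r}P=0,
    \qquad
    k^{r \times 1} \cap PN^{r \times 1}=0.
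  \end{equation}
\end{lemma}

\begin{proof}
  Higman's linearization trick replaces an entry $f+gh$ by a block
  $\left(\begin{smallmatrix} f & g\\ h & 1\end{smallmatrix}\right)$
  without changing the cokernel. So $T$ has a square presentation matrix
  $P$ with entries of degree $\leq 1$. Choose one of minimal size. It is
  invertible over $Q$, and it is not a scalar matrix since $T \neq 0$.

  Suppose that a non-zero scalar row $c$ satisfies $cP_y=0$ for all $y$.
  Then $cP$ is a non-zero scalar row. After scalar row and column
  operations, the first row of $P$ is $(1,0,\dots,0)$. Deleting the first
  row and column gives a smaller presentation, a contradiction. In the
  same way, no non-zero scalar column is killed by all $P_y$.

  Now let $u \in N^{1 \times r}$ be non-zero with $uP$ scalar. The
  homogeneous part $u'$ of highest degree satisfies $\sum_yu'P_y\,y=0$,
  and so $u'P_y=0$ for all $y$. The coefficient of a monomial occurring
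  in $u'$ is then a row $c$ as above. This proves the first equality in
  \eqref{eq:monic}, and the second is symmetric.
\end{proof}

\subsection*{Construction of the differential algebra}

We begin with a free resolution of $L$. Place $k[t,t^{-1}]$ in
homological degree zero and map it to $L$ by $t \mapsto 1$. Freely adjoin
a set $G_0$ of generators of degree zero to make this map surjective. For
$i=1,2,\dots$, freely adjoin a set $G_i$ of generators of degree $i$
whose differentials kill the kernel of the map to $L$ on homology in
degree $i-1$. We can do this with $|G| \leq |L|+\aleph_0$, where
$G=\bigcup G_i$. Forgetting the grading, we get a differential algebra
$A_0$ with $\HH(A_0) \cong L$ and $dt=0$.

For each $x \in G$, freely adjoin further generators $a_{x,n}$ and
$c_{x,n+1}$, for all $n \geq 0$, with $da_{x,n}=c_{x,n+1}$ and
$dc_{x,n+1}=0$. Call the resulting differential algebra $A$. The span $E$
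of the new generators is contractible, and
$A=\bigoplus_{l \geq 0}A_0 \otimes (E \otimes A_0)^{\otimes l}$. Hence
$\HH(A) \cong L$.

Next we change generators. Put $c_{x,0}=x$ and
\begin{equation*}
  b_{x,n}=c_{x,n}+a_{x,n}t \qquad (n \geq 0).
\end{equation*}
Then $A$ is the free product of $k[t,t^{-1}]$ and the free algebra on all
$a_{x,n}$ and $b_{x,n}$. Therefore the elements
\begin{equation*}
  t^ja_{x,n}t^{-j}, \quad t^jb_{x,n}t^{-j}
  \qquad (x \in G,\ n \geq 0,\ j \in \bZ)
\end{equation*}
freely generate a subalgebra $N$, and $A$ is the skew Laurent polynomial
ring $N[t,t^{-1};\theta]$, where $\theta$ is the automorphism raising $j$
by one. From now on these elements are the \define{variables}, and $n$ is
called their \define{level}. The automorphism $\theta$ extends to the
skew field $Q$ of $N$, and we define
\begin{equation*}
  B=Q[t,t^{-1};\theta].
\end{equation*}
By the division algorithm, $B$ is a principal left and right ideal
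domain. Its cardinality is at most $|L|+\aleph_0$.

The ring $B$ is obtained from $A$ by universally inverting the full
matrices over $N$. A derivation with values in a $B$-bimodule $E$ is the
same as a ring homomorphism to the square-zero extension $B \ltimes E$
lifting the given map to $B$, and invertibility of matrices lifts along
square-zero extensions. Hence every derivation $A \ra E$ extends uniquely
to $B$. In particular $d$ extends to $B$. In characteristic two, $d^2$ is
again a derivation, so $d^2=0$ on $B$.

The generators $b_{x,n}$ were chosen to make the following lemma true.

\begin{lemma}
  \label{l:no-connection}
  Let $T$ be a torsion module which is simple in $\cN$, and put
  $S=A \otimes_NT$.
  \begin{enumerate}
  \item \label{i:simple} $S$ is negligible over $N$, and $0$ and $S$ are
    its only negligible $A$-submodules.
  \item \label{i:connection} There is no additive map
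    $\partial \colon S \ra S$ with $\partial(as)=a\,\partial s+(da)s$ for
    all $a \in A$ and $s \in S$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $P$ be a presentation matrix for $T$ as in Lemma~\ref{l:pencil}.

  \ref{i:simple} We have $S=\bigoplus_{j \in \bZ}t^j \otimes T$. The
  summand $t^j \otimes T$ is a twist of $T$ by an automorphism. It is
  presented by $\theta^j(P)$ and is simple in $\cN$. We claim that the
  summands are pairwise non-isomorphic. If not, then
  $T \cong t^j \otimes T$ for some $j>0$, and hence for all multiples of
  $j$. So we may assume that $P$ and $\theta^j(P)$ have no variable in
  common. Map $N$ to $N \otimes Q$ by sending a variable $y$ to
  $y \otimes 1$ if it occurs in $P$, and to $1 \otimes y$ otherwise.
  Extension of scalars takes $T$ to $T \otimes Q \neq 0$. It takes
  $t^j \otimes T$ to zero, because $\theta^j(P)$ becomes invertible. This
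  proves the claim.

  A non-zero negligible submodule of $S$ meets a finite sum of the
  summands in a non-zero object of $\cN$. By the claim it contains one of
  the summands. If it is stable under $t$ and $t^{-1}$, it equals $S$.

  \ref{i:connection} Suppose that $\partial$ exists. Let $e$ be the
  column of generators of $S=A^{1 \times r}/A^{1 \times r}P$, and write
  $\partial e=Ye$ with a matrix $Y$ over $A$. Applying $\partial$ to
  $Pe=0$ gives $(dP+PY)e=0$. Hence
  \begin{equation}
    \label{eq:connection}
    \sum_yP_y\,dy=dP=PY+Y'P
  \end{equation}
  for some matrix $Y'$ over $A$.

  Let $z$ be a variable with $P_z \neq 0$ whose level $n$ is as large as
  possible. Let $N' \subset N$ be generated by all variables of level
  $\leq n$, and put $A'=N'[t,t^{-1};\theta]$. This subalgebra contains
  $A_0$, and $A$ is obtained from it by freely adjoining the $a_{x,i}$
  and $c_{x,i}$ with $i>n$. Sorting words by the number of these
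  generators, we find that
  \begin{equation*}
    A' \oplus \bigoplus_{x \in G}A'c_{x,n+1}A'
    =A' \oplus \bigoplus_{x \in G}\bigoplus_{i,j \in \bZ}
    N'\,t^ic_{x,n+1}t^j\,N'
  \end{equation*}
  is a direct summand of the $N'$-bimodule $A$. Each term
  $N'\,t^ic_{x,n+1}t^j\,N'$ is a free bimodule of rank one. If a variable
  $y$ has level $<n$, then $dy \in A'$. In level $n$ we have
  \begin{equation*}
    d(t^ja_{x,n}t^{-j})=t^jc_{x,n+1}t^{-j},
    \qquad
    d(t^jb_{x,n}t^{-j}) \in t^jc_{x,n+1}t^{1-j}+A'.
  \end{equation*}
  So different variables of level $n$ lead to different free generators.
  Projecting to the one belonging to $z$, we obtain an $N'$-bimodule map
  $\pi \colon A \ra N' \otimes N'$ with $\pi(dz)=1 \otimes 1$ and
  $\pi(dy)=0$ for all other variables $y$ of level $\leq n$.

  Apply $\pi$ to the entries of \eqref{eq:connection}, and identify
  square matrices over $N \otimes N$ with elements of
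  $N^{r \times 1} \otimes N^{1 \times r}$. Since $P$ has entries in $N'$,
  we get
  \begin{equation*}
    P_z \in PN^{r \times 1} \otimes N^{1 \times r}
    +N^{r \times 1} \otimes N^{1 \times r}P.
  \end{equation*}
  By \eqref{eq:monic}, the space $k^{r \times 1} \otimes k^{1 \times r}$
  of scalar matrices embeds in
  $(N^{r \times 1}/PN^{r \times 1}) \otimes
  (N^{1 \times r}/N^{1 \times r}P)$. Thus $P_z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pid}]
  We have already seen \ref{i:pid}.

  For \ref{i:homology} it suffices to show that the differential
  $A$-module $B/A$ is acyclic. As an $N$-module it is
  $\bigoplus_j(Q/N)t^j$, so it is negligible. By Zorn's lemma it has a
  maximal differential submodule among those that are acyclic and
  negligible. Let $V$ be the quotient by this submodule, and suppose that
  $V \neq 0$.

  Choose $T \subset V$ as in Lemma~\ref{l:torsion}. By
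  Lemma~\ref{l:no-connection}\ref{i:simple}, the module $S=A \otimes_NT$
  embeds in $V$. The map $S \ra V/S$ induced by $\partial$ is $A$-linear.
  It is non-zero by Lemma~\ref{l:no-connection}\ref{i:connection}, and
  its kernel is negligible. Hence it is injective. So
  $S+\partial S=S \oplus \partial S$ is an acyclic differential submodule
  of $V$. It is negligible, being an extension of $S$ by $S$. Its
  preimage in $B/A$ contradicts maximality.

  For \ref{i:semifree}, recall that $\omega \colon B \ra J$,
  $\omega(b)=b \otimes 1+1 \otimes b$, is the universal derivation. It
  commutes with the differentials. By the extension property above, a
  derivation on $B$ can be prescribed freely on $t$, the elements of $G$,
  the $a_{x,n}$ and the $c_{x,n+1}$. So the images of these elements
  under $\omega$ form a basis of the bimodule $J$. Let $J_1$ be generated
  by the images of $t$, $G_0$ and the $c_{x,n+1}$. To get $J_2$ add the
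  images of $G_1$ and the $a_{x,n}$, and to get $J_{i+1}$ for $i \geq 2$
  add the image of $G_i$. The differential of each generator lies in the
  subalgebra generated by $t^{\pm 1}$ and the generators of earlier
  stages, and it is zero at the first stage. So the basis elements of
  $J_{i+1}/J_i$ are cycles, as required.
\end{proof}

\subsection*{The ring}

Apply Proposition~\ref{p:pid} to $L=\End_k(k^{(\bN)})^\op$, and let
\begin{equation*}
  R=B \oplus B\partial,
  \qquad \partial b=b\partial+db,
  \qquad \partial^2=0.
\end{equation*}
Then $R$-modules are the same as differential $B$-modules. The ring $R$
has cardinality $2^{\aleph_0}$. It is free of rank two over $B$ on either
side, and so it is left and right noetherian. Taking the coefficient of
$\partial$ is a $B$-bimodule map $\lambda \colon R \ra B$, and
$r \mapsto \lambda(-\cdot r)$ is an isomorphism $R \ra \Hom_B(R,B)$ of
$R$-modules. The functor $\Hom_B(R,-)$ is exact and preserves injectives.
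Hence $R$ has injective dimension $\leq 1$ as a left module and,
symmetrically, as a right module.

Let $\cH$ be the homotopy category of those differential modules which
are projective over $B$. Its morphism groups are $\HH(\Hom_B(M,M'))$. It
is triangulated with identity shift, and it has coproducts. The full
subcategory $\cH^\fg$ of finitely generated modules consists of compact
objects. For $M \in \cH$ there is an exact sequence of $R$-modules
\begin{equation}
  \label{eq:periodic}
  0 \ra M \ra R \otimes_BM \ra M \ra 0,
\end{equation}
whose first map is $m \mapsto \partial \otimes m+1 \otimes \partial m$
and whose middle term is projective. The resulting periodic resolution
gives natural isomorphisms
\begin{equation}
  \label{eq:ext}
  \Ext^n_R(M,V) \cong \HH(\Hom_B(M,V)) \qquad (n \geq 1)
\end{equation}
for all $R$-modules $V$. The cycles in $\Hom_B(M,V)$ are the $R$-linear
maps, and the boundaries factor through $R \otimes_BM$. In particular
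$\Ext^n_R(B,B) \cong \HH(B) \neq 0$ for all $n \geq 1$. So $R$ has
infinite global dimension.

\begin{lemma}
  \label{l:coproducts}
  The category $\cH^\fg$ has countable coproducts.
\end{lemma}

\begin{proof}
  We first show that $B$ generates $\cH$, by an argument familiar for
  cofibrant dg algebras (cf.\ \cite[Section~9.4]{Pos}). Let $M \in \cH$
  satisfy $\Hom_\cH(B,M)=\HH(M)=0$. Then $M$ is free over
  $k[\partial]/(\partial^2)$, so $B \otimes M$ is a free $R$-module. By
  Proposition~\ref{p:pid}\ref{i:semifree}, the $R$-module $J \otimes_BM$
  has an exhaustive ascending filtration with free quotients, and so it
  is free. The exact sequence
  \begin{equation*}
    0 \ra J \otimes_BM \ra B \otimes M \ra M \ra 0
  \end{equation*}
  shows that $\Ext^2_R(M,M)=0$. By \eqref{eq:ext}, $M$ is zero in $\cH$.

  Thus $B$ is a compact generator. By \cite[Lemma~2.2]{Neeman}, all
  compact objects lie in the thick subcategory generated by $B$. Let
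  $\add(B) \subset \cH$ consist of the direct summands of finite direct
  sums of copies of $B$. Idempotents split in $\cH$, and
  $\End_\cH(B)=\HH(B)^\op \cong \End_k(k^{(\bN)})$. Hence $\add(B)$ is
  equivalent to the category of vector spaces of at most countable
  dimension, with $B$ corresponding to $k^{(\bN)}$. Every morphism in it
  is the direct sum of an isomorphism and a zero morphism. As the shift
  is the identity, $\add(B)$ is thick.

  So $\cH^\fg$ is equivalent to a full additive subcategory of these
  vector spaces which contains $k^{(\bN)}$. Such a subcategory is closed
  under countable direct sums, since a sum with infinitely many non-zero
  terms is isomorphic to $k^{(\bN)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
  It remains to show that $F$ is an equivalence. We first check \ref{Y1}
  and \ref{Y2}. Let $(U_m)_{m \geq 2}$ be given. The syzygy
  $M_m=\Omega^mU_m$ is a submodule of a free $B$-module and so belongs to
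  $\cH^\fg$. Let $\gamma_m \in \Ext^m_R(U_m,M_m)$ be the canonical class.
  Choose $R$-linear maps $u_m \colon M_m \ra W$ which exhibit $W$ as the
  coproduct of the $M_m$ in $\cH^\fg$. Then
  \begin{equation}
    \label{eq:universal}
    \HH(\Hom_B(W,V)) \ra \prod_m\HH(\Hom_B(M_m,V))
  \end{equation}
  is bijective for $V \in \cH^\fg$. Every $V \in \mod(R)$ has a
  resolution of length one by modules in $\cH^\fg$. So the five lemma
  shows that \eqref{eq:universal} is bijective for all $V \in \mod(R)$.

  Consider, for $V \in \mod(R)$, the maps
  \begin{equation*}
    \rho_n \colon \Ext^n_R(W,V) \ra \prod_m\Ext_R^{m+n}(U_m,V),
    \qquad \beta \mapsto (\beta u_m\gamma_m)_m.
  \end{equation*}
  For $n \geq 1$ they are bijective, by \eqref{eq:ext},
  \eqref{eq:universal} and dimension shifting. The map $\rho_0$ is
  surjective. Indeed, write given classes as $a_m\gamma_m$ with
  homomorphisms $a_m \colon M_m \ra V$. By \eqref{eq:universal} there is
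  an $R$-linear map $h \colon W \ra V$ such that each $hu_m-a_m$ factors
  through the finitely generated projective module $R \otimes_BM_m$.
  Since $\Ext^m_R(U_m,R)=0$ for $m \geq 2$, we get
  $hu_m\gamma_m=a_m\gamma_m$.

  Now \ref{Y1} holds with $C=W$ and $\alpha_m=u_m\gamma_m$. In the
  situation of \ref{Y2}, choose $h \colon W \ra C$ with
  $\rho_0(h)=(\alpha_m)_m$. Then $\rho_n(\beta_nh)=0$, and so
  $\beta_nh=0$. By Theorem~\ref{t:criterion}, $F$ is fully faithful.

  The essential image of $F$ is therefore triangulated, and it suffices
  to show that it contains every bounded below complex $M$ with finitely
  generated cohomology. Since $R$ is noetherian of finite injective
  dimension on both sides, it is a dualizing complex over itself. By
  \cite[Proposition~1.3]{YZ}, the complex $M^*=\RHom_R(M,R)$ has finitely
  generated cohomology and $M \cong \RHom_{R^\op}(M^*,R)$. As $M^*$ is
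  bounded above, it has a bounded above resolution $K$ by finitely
  generated projective right modules. Thus $M$ is isomorphic to
  $\Hom_{R^\op}(K,R)$, which is a complex in $\mod(R)$.
\end{proof}

\appendix

\section{The self-injective case}
\label{sec:faithful}

Here $R$ is an artin algebra, that is, an algebra over a commutative
artinian ring $k$ which is finitely generated as a $k$-module. Then
$\mod(R)$ has enough injectives, and they are injective in $\Mod(R)$. In
particular, $F_{X,Y}$ is bijective whenever $Y$ is bounded below. We use
two classical facts. If $R$ has finite representation type, then every
module is a direct sum of finitely generated modules \cite{Aus74,RT}. If
$R$ is self-injective, then the stable category $\cT$ of $\mod(R)$ is
triangulated, and by the Auslander--Reiten formula the Matlis dual of
$\cT(M,-)$ is representable for every $M$, see \cite[Chapter~IV]{ARS}.

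\begin{theorem}
  \label{t:faithful}
  Let $R$ be an artin algebra.
  \begin{enumerate}
  \item \label{i:finite-type} If $R$ has finite representation type, then
    $F$ is faithful.
  \item \label{i:converse} If $R$ is self-injective and $F$ is faithful,
    then $R$ has finite representation type.
  \end{enumerate}
\end{theorem}

\begin{proof}[Proof of \ref{i:finite-type}]
  Let $G$ be the direct sum of the indecomposable finitely generated
  modules, one from each isomorphism class. Let $T$ be the acyclic
  complex in $\mod(R)$ obtained by splicing a projective resolution of
  $G$, in degrees $<0$, with an injective resolution, in degrees
  $\geq 0$.

  Let $f \colon X \ra Y$ be a morphism in $\D(\mod(R))$ with $F(f)=0$. We
  may assume that $f$ is a chain map. Resolving $\sigma_{<0}X$ and
  $\sigma_{\geq 0}Y$, we may also assume that $X^i$ is projective for
  $i<0$ and that $Y^i$ is injective for $i \geq 0$. Up to homotopy, $f$
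  factors through an acyclic complex $A$ in $\Mod(R)$. After adding a
  contractible complex to $A$, we have $\Z^0(A)=G^{(I)}$ for some set
  $I$.

  Let $A'$ be the splice of $\sigma_{<0}T^{(I)}$ with $\sigma_{\geq 0}A$.
  There are comparison maps $A \leftarrow A' \ra T^{(I)}$. The cone of
  the first is homotopy equivalent to an acyclic complex in degrees $<0$,
  and any chain map from $X$ to such a complex is null-homotopic. The
  fiber of the second is homotopy equivalent to an acyclic complex in
  degrees $\geq 0$, and any chain map from such a complex to $Y$ is
  null-homotopic. Hence $f$ factors up to homotopy through $A'$, and then
  through $T^{(I)}$.

  Say that a sequence of chain maps tends to zero if in each degree
  almost all of its members vanish. Since the terms of $X$ are finitely
  generated, we may now assume that $f=\sum_{i \geq 1}h_ig_i$, where
  $g_i \colon X \ra T$ and $h_i \colon T \ra Y$ are chain maps and the
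  $g_i$ tend to zero.

  We can arrange that the $h_i$ tend to zero too. For each $n$, the
  restrictions of the $h_i$ to the degrees in $[-n,n]$ span a finitely
  generated $k$-module. So, subtracting from each $h_i$ a suitable
  $k$-linear combination of its predecessors, we obtain chain maps $h'_i$
  which tend to zero. Write $h_i=\sum_{j \leq i}\lambda_{ij}h'_j$ and put
  $g'_j=\sum_{i \geq j}\lambda_{ij}g_i$. Then $f=\sum_jh'_jg'_j$, and the
  $g'_j$ tend to zero.

  For almost all $j$, choose $n_j \geq 1$ such that $g'_j$ and $h'_j$
  vanish in degrees $[-n_j,n_j]$, with $n_j \to \infty$. The part of
  $g'_j$ in negative degrees is a chain map into $\tau_{\leq -n_j}T$. The
  part of $h'_j$ in positive degrees is a chain map factoring through
  $\tau_{\geq n_j}T$. Hence $h'_jg'_j$ factors through the acyclic
  complex $T_j=\tau_{\leq -n_j}T \oplus \tau_{\geq n_j}T$. For the
  remaining $j$ put $T_j=T$. Then $\bigoplus_jT_j=\prod_jT_j$ is an
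  acyclic complex in $\mod(R)$ through which $f$ factors. So $f=0$ in
  $\D(\mod(R))$.
\end{proof}

\begin{proof}[Proof of \ref{i:converse}]
  Condition \ref{Y2} holds. Indeed, in the notation of the proof of
  Theorem~\ref{t:criterion}, both $\alpha \colon U \ra C$ and
  $\beta \colon C \ra V$ come from $\D(\mod(R))$. Their composition
  vanishes there because $F$ is faithful. So $\alpha$ lifts to the fiber
  of $\beta$ in $\D(\mod(R))$, and Lemma~\ref{l:factor-small} provides
  $W$.

  We now work with functors on $\cT$, in the manner of \cite{Aus74}. Put
  $C=R/\rad(R)$. Let $\cL$ be the set of subfunctors of $\cT(-,C)$ of the
  form $\image\cT(-,f)$ for a morphism $f \colon M \ra C$. Completing $f$
  to a triangle shows that these are also the subfunctors
  $\ker\cT(-,g)$ for morphisms $g \colon C \ra M'$. In particular, $\cL$
  is closed under finite intersections. It has the following two
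  properties.
  \begin{enumerate}[label=(\roman*)]
  \item \label{i:interpolate} If $E_m,G_n \in \cL$ are countably many
    elements with $E_m \subset G_n$ for all $m$ and $n$, then some
    element of $\cL$ contains all $E_m$ and is contained in all $G_n$.
  \item \label{i:shrink} If $G \in \cL$ and $E \subsetneq G$ is any
    subfunctor, then there is $G' \in \cL$ with
    $E \subset G' \subsetneq G$.
  \end{enumerate}
  Property \ref{i:interpolate} restates \ref{Y2}, because the syzygy
  functor is an autoequivalence of $\cT$ and
  $\Ext^n(M,M')=\cT(\Omega^nM,M')$ for $n \geq 1$. For \ref{i:shrink},
  choose $M$ with $E(M) \neq G(M)$ and an element of the Matlis dual of
  $\cT(M,C)$ which vanishes on $E(M)$ but not on $G(M)$. By the Yoneda
  lemma it defines a morphism from $\cT(-,C)$ to the Matlis dual of
  $\cT(M,-)$. The latter functor is representable, so the kernel lies in
  $\cL$. This kernel contains $E$ but not $G$, and we intersect it with
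  $G$.

  We claim that $\cL$ satisfies the ascending chain condition. Otherwise
  let $E$ be the union of a strictly ascending sequence; then
  $E \notin \cL$. Using \ref{i:shrink} at successor steps and
  \ref{i:interpolate} at limit steps, we construct a strictly descending
  chain in $\cL$, indexed by all countable ordinals, whose members
  contain $E$. Since this chain is uncountable, it has a subsequence
  $G_1 \supsetneq G_2 \supsetneq \cdots$ with
  $G_i=\image\cT(-,f_i)$, where the sources $M_i$ of the $f_i$ are
  modules of the same length. Choose homomorphisms
  $u_i \colon M_{i+1} \ra M_i$ with $f_{i+1}=f_iu_i$ in $\cT$.

  For fixed $i$, the images of the $M_j$ in $M_i$ stabilize to a
  submodule $M'_i$. The maps $M'_{i+1} \ra M'_i$ are surjective and the
  lengths are bounded. So these maps are bijective for $i \geq i_0$, say.
  The subfunctor $G'$ defined by the restriction of $f_i$ to $M'_i$ is
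  then independent of $i \geq i_0$, and hence it lies in all $G_i$. But
  $G_j \subset G'$ for large $j$, since $M_j \ra M_{i_0}$ lands in
  $M'_{i_0}$. This contradiction proves the claim.

  The category $\cT^\op$ is equivalent to the stable category of
  $\mod(R^\op)$. Triangles $M \xra{f} C \xra{g} M' \ra \Sigma M$ give an
  order-reversing bijection $\image\cT(-,f) \mapsto \image\cT(g,-)$
  between $\cL$ and its analogue for $\cT^\op$, and property
  \ref{i:interpolate} is self-dual. So the same argument shows that $\cL$
  satisfies the descending chain condition.

  Hence $\cL$ has a finite maximal chain. By \ref{i:shrink}, its
  successive quotients are simple functors, and a simple functor is
  non-zero on just one indecomposable object, up to isomorphism. So
  $\cT(M,C) \neq 0$ for only finitely many indecomposable $M$. If
  $\cT(M,C)=0$, then the half exact functor $\cT(M,-)$ vanishes on all
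  simple modules and hence on $M$, so $M$ is projective. Thus $R$ has
  finite representation type.
\end{proof}

\begin{thebibliography}{ARS95}

\bibitem[Aus55]{Aus55}
  M.~Auslander, \emph{On the dimension of modules and algebras. III.
  Global dimension}, Nagoya Math. J. \textbf{9} (1955), 67--77.

\bibitem[Aus74]{Aus74}
  M.~Auslander, \emph{Representation theory of Artin algebras. II},
  Comm. Algebra \textbf{1} (1974), 269--310.

\bibitem[ARS95]{ARS}
  M.~Auslander, I.~Reiten, and S.~O. Smal{\o}, \emph{Representation
  theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[Coh06]{Cohn}
  P.~M. Cohn, \emph{Free ideal rings and localization in general rings},
  Cambridge University Press, 2006.

\bibitem[Nee92]{Neeman}
  A.~Neeman, \emph{The connection between the $K$-theory localization
  theorem of Thomason, Trobaugh and Yao and the smashing subcategories of
  Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25}
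  (1992), 547--566.

\bibitem[Pos11]{Pos}
  L.~Positselski, \emph{Two kinds of derived categories, Koszul duality,
  and comodule-contramodule correspondence}, Mem. Amer. Math. Soc.
  \textbf{212} (2011), no.~996.

\bibitem[PS21]{PS}
  L.~Positselski and O.~M. Schn\"urer, \emph{Unbounded derived categories
  of small and big modules: Is the natural functor fully faithful?},
  J. Pure Appl. Algebra \textbf{225} (2021), 106722; arXiv:2003.11261.

\bibitem[Ric89]{Rickard}
  J.~Rickard, \emph{Morita theory for derived categories}, J. London
  Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem[RT75]{RT}
  C.~M. Ringel and H.~Tachikawa, \emph{QF-3 rings}, J. Reine Angew. Math.
  \textbf{272} (1975), 49--72.

\bibitem[Sch85]{Schofield}
  A.~H. Schofield, \emph{Representations of rings over skew fields},
  London Math. Soc. Lecture Note Ser., vol.~92, Cambridge University
  Press, 1985.

\bibitem[YZ99]{YZ}
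  A.~Yekutieli and J.~J. Zhang, \emph{Rings with Auslander dualizing
  complexes}, J. Algebra \textbf{213} (1999), 1--51.

\bibitem[Zhu26]{Zhu}
  L.~Zhu, \emph{A relative telescope-type conjecture: Support and
  generation in half-bounded derived categories}, preprint, 2026,
  arXiv:2611.04690.

\end{thebibliography}

\end{document}
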